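# A short proof that the string product categorifies the virtual orbifold product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scherotzke and Sibilla showed that the virtual orbifold K-theory of a smooth Deligne–Mumford quotient stack is the Grothendieck ring of its derived loop stack. We give a short proof by computing the homology sheaves of a string product. They are ordinary Tor modules, and one Koszul complex determines them. No intersection-theoretic result is quoted.

## 1. Statement and prior work

Let $k$ be a field of characteristic zero. Let $\mathcal X$ be a smooth Deligne–Mumford stack of finite type over $k$ whose inertia stack $I$ is finite over $\mathcal X$. Finite inertia is the standing assumption of [SS, §5], and is needed for the pushforward $\mu_*$ below.

**The virtual product.** Let $J=I\times_{\mathcal X}I$ be the ordinary double inertia stack. Write $q_1,q_2:J\to I$ for the projections, $\mu:J\to I$ for the multiplication, and $u:J\to\mathcal X$ for the structure map. The stacks $I$ and $J$ are smooth, being étale locally fixed loci of finite groups acting on smooth schemes. So $K_0(I)$ is also the Grothendieck group of coherent sheaves on $I$. The virtual product [LUX, EJK] is
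$$
a*b=\mu_*\bigl(q_1^*a\cdot q_2^*b\cdot\lambda_{-1}(\mathcal B^\vee)\bigr),
\qquad
\mathcal B=u^*T_{\mathcal X}+T_J-q_1^*T_I-q_2^*T_I .
$$
For $\mathcal X=[X/G]$, [SS] writes $\mathcal B$ using the tangent bundles of the corresponding $G$-schemes. This is the same class, because the four copies of $\operatorname{Lie}G$ cancel.

**The string product.** Let $L=\operatorname{Map}(S^1,\mathcal X)$ be the derived loop stack, and $\iota:I\to L$ the inclusion of its classical truncation. The homology sheaves $H_n(M)$ of a quasi-coherent complex $M$ on $L$ are sheaves on $I$. The category $\operatorname{Coh}(L)$ consists of the complexes with bounded coherent homology, and $G_0(L)$ is its Grothendieck group.

A pair of pants retracts onto a wedge of two circles. So its mapping stack into $\mathcal X$ is the derived fibre product $L\times_{\mathcal X}L$, and its three boundary maps are the projections $p_1,p_2$ and the composition of loops $m$. The map $m$ lies over $\mathcal X$ and has truncation $\mu$. The string product [BFN], written $\otimes^{str}$ in [SS], is
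$$
M\star N=m_*(p_1^*M\otimes p_2^*N).
$$

**Theorem 1** ([SS, Theorem 1.1]). *Suppose that $\mathcal X=[X/G]$, with $X$ an affine scheme and $G$ a linear algebraic group. Then*
$$
\iota_*:(K_0(I),*)\longrightarrow(G_0(L),\star)
$$
*is an isomorphism of rings.*

### Previous work

The only earlier proof I know is that of [SS]. All numbering and comments below refer to its arXiv version. That proof has four parts:

1. It obtains bijectivity from Barwick's theorem of the heart.
2. It moves the product to a derived double inertia stack, using auxiliary cartesian squares, base change and projection formulas (Lemmas 3.6, 5.8, 5.15, 5.16).
3. It uses a multiplication map from that derived stack to $I$ (Remark 5.9).
4. It finds the class of the derived structure sheaf by decomposing quotient presentations into fixed loci, quoting the excess Tor formula [CKS, Proposition A.3], and reassembling equivariantly (5.10–5.13).

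The excess Tor formula for closed subschemes is also proved in [Sc, Theorem 2.1] and [F]. K-theoretic excess formulas for closed immersions are due to Thomason [T] and, for derived stacks, Khan [K]. The structure of $L$ itself is described in [ACH, FPSS]. We use none of these results.

### What is new

We deduce Theorem 1 from an isomorphism of ordinary sheaves. Define a sheaf on $J$ by
$$
E=\ker\bigl(u^*\Omega_{\mathcal X}\longrightarrow q_1^*\Omega_I\oplus q_2^*\Omega_I\bigr),
\qquad \omega\longmapsto(\omega,-\omega).
$$

**Theorem 2.** *The sheaf $E$ is a vector bundle of class $\mathcal B^\vee$. For vector bundles $V,W$ on $I$ there are canonical isomorphisms*
$$
H_n(\iota_*V\star\iota_*W)\;\cong\;\mu_*\bigl(q_1^*V\otimes q_2^*W\otimes\Lambda^nE\bigr).
$$

Theorem 1 follows by taking alternating sums.

The simplification comes from passing to homology first. Since $L$ is affine over $\mathcal X$, the string product is a tensor product over $\mathcal O_{\mathcal X}$, and its homology sees only the classical multiplication $\mu$. Parts 2 and 3 above disappear, and part 1 becomes an Euler characteristic. Part 4 becomes one lemma about rings, proved here in full, with no fixed loci or group actions.

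That lemma uses two classical ideas. One is Serre's reduction to the diagonal [Se, Chapter V], also used in [F]. The other is to split redundant generators off a Koszul complex, as in [Sc].

Section 3 is not needed for the proof. It shows that Theorem 1 holds without a quotient presentation, and that the multiplication map required in part 3 does not exist in general. Our proof therefore also closes a gap.

## 2. The proof

We use the following textbook facts.

* **(A)** Quasi-coherent complexes on a derived affine scheme $\operatorname{Spec}R$ are $R$-modules. Pullback and pushforward are extension and restriction of scalars. Modules concentrated in degree zero are the same as $H_0(R)$-modules. Affineness can be checked on the classical truncation.
* **(B)** Let $\mathfrak a$ be an ideal of a regular local ring, with regular quotient. Any minimal generating set of $\mathfrak a$ is a regular sequence. So its Koszul complex resolves the quotient, and it gives a basis of $\mathfrak a/\mathfrak a^2$.
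* **(C)** For commutative $S$-algebras $A$ and $T$, $\operatorname{Tor}^S_*(A,T)$ is naturally a graded-commutative algebra. Its product can be computed from any dg algebra resolution of $A$ by free $S$-modules.

A *chart* is an étale map $\operatorname{Spec}A\to\mathcal X$. Since $I\to\mathcal X$ is finite, $L\to\mathcal X$ is affine. Over a chart, $L$, $I$ and $J$ become the spectra of
$$
R,\qquad B=H_0(R),\qquad C=B\otimes_AB.
$$
Here $A,B,C$ are smooth $k$-algebras and $B$ is finite over $A$. A quasi-coherent sheaf on $I$ is a family of $B$-modules compatible with maps of charts, and likewise for $J$ and $C$. We use the same letter for a sheaf and its module on a chart.

### The string product is a Tor

**Lemma 3.** *The product $\star$ preserves $\operatorname{Coh}(L)$. For coherent sheaves $V,W$ on $I$, we have, naturally in the chart,*
$$
H_n(\iota_*V\star\iota_*W)=\operatorname{Tor}_n^A(V,W).
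$$
*Here the right side is a $C$-module in the usual way, and $B$ acts through $\mu^\sharp:B\to C$.*

*Proof.* On a chart, $m$ is a map of $A$-algebras $m^\sharp:R\to R\otimes^{\mathbf L}_AR$ with $H_0(m^\sharp)=\mu^\sharp$. By (A), $p_1^*M\otimes p_2^*N$ is the $R\otimes_A^{\mathbf L}R$-module $M\otimes^{\mathbf L}_AN$, and $M\star N$ is its restriction along $m^\sharp$. Restriction of scalars does not change homology groups. This gives the formula.

If $M,N\in\operatorname{Coh}(L)$, their homology is bounded and finitely generated over $A$. Since $A$ is regular, they are perfect over $A$, and so is $M\otimes_A^{\mathbf L}N$. Its homology is therefore bounded and finitely generated over $A$, hence over $B$. ∎

### Computing the Tor

**Lemma 4.** *Let $A\to B$ be a map of smooth $k$-algebras such that $C=B\otimes_AB$ is smooth. Put $T=B\otimes_kB$, and let $E$ be the kernel of*
$$
\delta:\Omega_A\otimes_AC\to\Omega_T\otimes_TC,\qquad da\mapsto d(a\otimes1-1\otimes a).
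$$
*Then $\operatorname{coker}\delta=\Omega_C$. For flat $B$-modules $V,W$ there are $C$-linear isomorphisms, natural in $(A\to B,V,W)$,*
$$
\operatorname{Tor}^A_n(V,W)\cong\Lambda^n_CE\otimes_C(V\otimes_AW).
$$

*Proof.* Put $S=A\otimes_kA$, $\mathfrak d=\ker(S\to A)$ and $\mathfrak c=\mathfrak dT$. Then $\Omega_A=\mathfrak d/\mathfrak d^2$ and $C=T/\mathfrak c$. The map $\delta$ factors as
$$
\mathfrak d\otimes_SC\twoheadrightarrow\mathfrak c/\mathfrak c^2\longrightarrow\Omega_T\otimes_TC .
$$
Since $C$ is smooth, the conormal sequence shows that the second map is injective with cokernel $\Omega_C$. Hence $\operatorname{coker}\delta=\Omega_C$ and $E=\ker(\mathfrak d\otimes_SC\to\mathfrak c/\mathfrak c^2)$.

*Reduction to the diagonal.* Let $F,F'$ be free $A$-resolutions of $V,W$. Then $F\otimes_kF'$ is a free $S$-resolution of $V\otimes_kW$, and $A\otimes_S(F\otimes_kF')=F\otimes_AF'$. Therefore
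$$
\operatorname{Tor}^A_n(V,W)=\operatorname{Tor}^S_n(A,V\otimes_kW). \tag{1}
$$
Put $\mathcal T_*=\operatorname{Tor}_*^S(A,T)$, an algebra over $\mathcal T_0=C$. Since $V\otimes_kW$ is flat over $T$, the module (1) equals
$$
\mathcal T_n\otimes_T(V\otimes_kW)=\mathcal T_n\otimes_C(V\otimes_AW).
$$
It remains to identify $\mathcal T_n$ with $\Lambda^nE$. Multiplication and reduction modulo $\mathfrak c$ give natural maps
$$
\alpha:\Lambda^n_C\mathcal T_1\to\mathcal T_n,
\qquad
\beta:\mathcal T_1=\ker(\mathfrak d\otimes_ST\to\mathfrak c)\to E .
$$
We show that both are bijective.

*The Koszul complex.* We may localize $T$ at a prime containing $\mathfrak c$, and $S$ at its preimage. Then (B) applies to both $\mathfrak d$ and $\mathfrak c$. Choose minimal generators $x_1,\dots,x_s$ of $\mathfrak d$, ordered so that the images of $x_1,\dots,x_r$ minimally generate $\mathfrak c$. By (B) and (C), $\mathcal T_*$ is the homology algebra of
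$$
K=\Lambda_T(\xi_1,\dots,\xi_s),\qquad\partial\xi_i=x_i .
$$
For $j>r$, write $x_j=\sum_{i\le r}t_{ji}x_i$ in $T$, and put $\eta_j=\xi_j-\sum_{i\le r}t_{ji}\xi_i$. Then $\partial\eta_j=0$ and
$$
K=\Lambda_T(\xi_1,\dots,\xi_r)\otimes_T\Lambda_T(\eta_{r+1},\dots,\eta_s).
$$
The first factor resolves $C$, and the second has zero differential. So $\mathcal T_*=\Lambda_C(\eta_{r+1},\dots,\eta_s)$, and $\alpha$ is bijective.

The elements $x_i\otimes1$ form a basis of $\mathfrak d\otimes_SC$, and the first $r$ of them map to a basis of $\mathfrak c/\mathfrak c^2$. So the kernel $E$ has basis
$$
x_j\otimes1-\sum_{i\le r}x_i\otimes t_{ji}=\beta(\eta_j),\qquad j>r.
$$
Thus $\beta$ is bijective. ∎

### Proof of Theorem 2

On a chart, $\Omega_T\otimes_TC$ is $q_1^*\Omega_I\oplus q_2^*\Omega_I$, and $\delta$ is the map defining the sheaf $E$. Lemma 4 gives an exact sequence
$$
0\to E\to u^*\Omega_{\mathcal X}\to q_1^*\Omega_I\oplus q_2^*\Omega_I\to\Omega_J\to0 .
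$$
The three terms after $E$ are vector bundles. Hence $E$ is a vector bundle, and $[E]=\mathcal B^\vee$.

Lemmas 3 and 4 give the asserted isomorphism on each chart. It is natural in the chart, so it is an isomorphism of sheaves on $I$. ∎

### Proof of Theorem 1

The long exact homology sequence shows that $\chi[M]=\sum_n(-1)^n[H_n(M)]$ defines a homomorphism $\chi:G_0(L)\to K_0(I)$. Clearly $\chi\iota_*=\mathrm{id}$. The truncation triangles
$$
\tau_{>n}M\to\tau_{\ge n}M\to\iota_*H_n(M)[n]
$$
give $\iota_*\chi=\mathrm{id}$. So $\iota_*$ is bijective, with inverse $\chi$.

Vector bundles generate $K_0(I)$. Indeed, $I=[Y/G]$, where $Y=\{(x,g):gx=x\}$ is smooth and affine. An equivariant coherent sheaf on $Y$ is generated by a finite-dimensional $G$-stable space of sections, so it is a quotient of an equivariant vector bundle. Since $Y$ is smooth, iterating gives a finite resolution by such bundles.

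For vector bundles $V,W$, Theorem 2 gives
$$
\chi[\iota_*V\star\iota_*W]
=\sum_n(-1)^n\mu_*[q_1^*V\otimes q_2^*W\otimes\Lambda^nE]
=[V]*[W].
$$
Both products are bilinear, so $\iota_*a\star\iota_*b=\iota_*(a*b)$ for all $a,b\in K_0(I)$. A multiplicative bijection preserves the unit. Hence $\iota_*$ is a ring isomorphism. ∎

## 3. Two complements

### The quotient presentation is unnecessary

**Proposition 5.** *The conclusion of Theorem 1 holds for every smooth Deligne–Mumford stack of finite type over $k$ with finite inertia.*

*Proof.* The presentation was used only to reduce to vector bundles. For arbitrary coherent sheaves $V,W$ on $I$, equation (1) still holds. Replace the flatness argument after it by the change-of-rings spectral sequence
$$
\operatorname{Tor}^T_p(\mathcal T_n,V\otimes_kW)\Longrightarrow\operatorname{Tor}^A_{p+n}(V,W).
$$
It is bounded and natural in the chart, so it is a spectral sequence of coherent sheaves on $J$. Since $\mathcal T_n=\Lambda^nE$ is flat over $C$, the initial term is $\Lambda^nE\otimes_C\operatorname{Tor}_p^T(C,V\otimes_kW)$. As a sheaf, this is
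$$
\Lambda^nE\otimes H_p(\mathbf Lq_1^*V\otimes^{\mathbf L}\mathbf Lq_2^*W).
$$
Take alternating sums and apply $\mu_*$. By Lemma 3, we obtain $\chi[\iota_*V\star\iota_*W]=[V]*[W]$, and we conclude as before. ∎

### The image of $\iota_*$ is not closed under $\star$

Remark 5.9 of [SS] asserts that composition of loops, restricted to the *derived* fibre product of $I$ with itself over $\mathcal X$, factors through $\iota$. Lemma 5.15 there deduces that $\iota_*V\star\iota_*W$ is the pushforward of a complex on $I$. Both statements fail in the following example.

Take $\mathcal X=[\mathbb A^1/\{\pm1\}]$ with the chart $U=\operatorname{Spec}k[x]$. Over $U$, the loop stack is the disjoint union of the derived fixed loci of $+1$ and $-1$:
$$
L^+=\operatorname{Spec}k[x,\epsilon],\qquad L^-=\operatorname{Spec}k .
$$
Here $\epsilon$ has homological degree one and $\partial\epsilon=0$. Since $L^+\sqcup L^-$ is a group over $U$, the map $(p_1,m)$ is an equivalence
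$$
L^-\times_UL^-\simeq L^-\times_UL^+ .
$$
Let $V$ be the structure sheaf of the twisted component of $I$. By this equivalence, $\iota_*V\star\iota_*V$ is given on the chart by the $k[x,\epsilon]$-module
$$
k\otimes^{\mathbf L}_{k[x]}k[x,\epsilon]=k[\epsilon].
$$
Multiplication by $\epsilon$ maps its $H_0$ isomorphically onto its $H_1$. But $\epsilon$ acts by zero on the homology of any complex $\iota_*F$, because it maps to zero in the ordinary ring $B$. So $\iota_*V\star\iota_*V$ is not of the form $\iota_*F$.

Thus a string product of sheaves from $I$ need not come from $I$. Its homology sheaves always do, and that is all Theorem 1 requires.

## References

[ACH] D. Arinkin, A. Căldăraru, M. Hablicsek, *Formality of derived intersections and the orbifold HKR isomorphism*, arXiv:1412.5233.

[BFN] D. Ben-Zvi, J. Francis, D. Nadler, *Integral transforms and Drinfeld centers in derived algebraic geometry*, J. Amer. Math. Soc. 23 (2010), 909–966.

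[CKS] A. Căldăraru, S. Katz, E. Sharpe, *D-branes, B fields, and Ext groups*, Adv. Theor. Math. Phys. 7 (2003), 381–404.

[EJK] D. Edidin, T. Jarvis, T. Kimura, *A plethora of inertial products*, arXiv:1209.2068.

[F] O. Finegan, *A global proof of the homological excess intersection formula*, arXiv:2406.17485.

[FPSS] L. Fu, M. Porta, S. Scherotzke, N. Sibilla, *Hochschild–Kostant–Rosenberg isomorphism for derived Deligne–Mumford stacks*, arXiv:2509.00501.

[K] A. A. Khan, *Virtual excess intersection theory*, arXiv:1909.13829.

[LUX] E. Lupercio, B. Uribe, M. Xicoténcatl, *Orbifold string topology*, Geom. Topol. 12 (2008), 2203–2247.

[Sc] L. Scala, *Notes on diagonals of the product and symmetric variety of a surface*, arXiv:1510.04889.

[Se] J.-P. Serre, *Algèbre locale, multiplicités*, Lecture Notes in Math. 11, Springer, 1965.

[SS] S. Scherotzke, N. Sibilla, *Derived loop stacks and categorification of orbifold products*, J. Noncommut. Geom. 13 (2019), 963–983; arXiv:1502.02326.

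[T] R. W. Thomason, *Les K-groupes d'un schéma éclaté et une formule d'intersection excédentaire*, Invent. Math. 112 (1993), 195–215.
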